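# Spectral Statistics of the Triaxial Rigid Rotator: A Cube-Root Threshold for their Pathological Behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels of a triaxial rigid rotator with a fixed angular momentum are locally equally spaced. We determine how this anomaly evolves when $M$ consecutive angular momenta near $N$ are merged. For every triaxial rotator we prove that, if $1\ll M\ll N^{1/3}$, the spacings follow a universal non-Poissonian law, that of a two-dimensional oscillator with random frequency ratio. For $M\sim N^{1/3}$ we obtain the crossover law. For $N^{1/3}\ll M\ll N^{1/2}$ we show that, on average over $N$, small spacings occur with the Poisson frequency. The exponent $1/3$ is therefore sharp.

## 1 Introduction

According to Berry and Tabor,$^{1}$ the levels of a generic integrable system have Poisson statistics, with spacing density $P(s)=\exp(-s)$. The two-level form of this prediction has been proved for flat tori and a few other models.$^{2}$ The triaxial rotator was found numerically to behave differently.$^{3}$ Manfredi, Penna and Salasnich$^{4}$ explained the effect semiclassically: at fixed angular momentum only one action is left, so the unfolded spacings are all close to one. Rigorous work related to the rotator has dealt with the density of states$^{5}$ and with quantization rules near a separatrix.$^{6}$

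The natural next question is how many angular momenta must be merged to remove the anomaly. If their spectra were independent, as is assumed in the Berry–Robnik approach,$^{7}$ any number $M\to\infty$ would give the Poisson law. In this paper we show that this is false. We merge the angular momenta $N,\dots,N+M-1$, let $N\to\infty$, and prove the following, where $A\ll B$ means $A/B\to0$.

| Window | Spacing distribution |
|---|---|
| $M$ fixed | an average of three-gap distributions; $\delta(s-1)$ for $M=1$ |
| $1\ll M\ll N^{1/3}$ | a universal explicit law, with $P(0)=6/\pi^2$ and an $s^{-3}$ tail |
| $M^3/N\to\gamma\in(0,\infty)$ | a crossover law, with $P(0)=1$ and a heavy tail |
| $N^{1/3}\ll M\ll N^{1/2}$ | cumulative distribution between $s-s^2/2$ and $s$ for $s<1$, on average over $N$ |

The case $M=1$ is the statement of Ref. 4. To our knowledge the other cases are new. The moments of inertia are fixed and distinct, with no averaging over them and no Diophantine condition.

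The universal law was found for the two-dimensional oscillator by Bleher, Mazel and Sinai, and Greenman.$^{8,9}$ We borrow the description of gaps by random lattices from Marklof, Elkies and McMullen, and Marklof and Strömbergsson.$^{10}$ The cube-root scale is familiar from the study of lattice points near curves,$^{11}$ and averaging over the coefficients of a quadratic phase is also a known device.$^{12}$

## 2 Triaxial Rigid Rotator

We set $\hbar=1$ and consider
$$
\hat H=\tfrac12\left(a\hat J_1^2+b\hat J_2^2+c\hat J_3^2\right),\qquad 0<a<b<c,
$$
acting on the spherical harmonics of degree $j$. A *level* is an eigenvalue $\lambda$ of $2\hat H$. The rotations by $\pi$ about the principal axes commute with $\hat H$ and define four symmetry classes. We fix one class, the same for all $j$. Its levels with a given $j$ form a *multiplet*. We write $J=j+\frac12$ and call $e=\lambda/J^2$ the *reduced energy*. The separatrix is $e=b$.

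We use the following classical facts.$^{5,13}$ Put $(a_1,a_2,a_3)=(a,b,c)$ and $p(z)=\prod_i(z-a_i)$. The class determines the parities $\epsilon_i\in\{0,1\}$ under the three coordinate reflections, up to the simultaneous change $\epsilon_i\to1-\epsilon_i$. The choice is fixed by requiring $d=(j-\epsilon_1-\epsilon_2-\epsilon_3)/2$ to be an integer. The multiplet consists of the $d+1$ values of $\lambda$ for which Lamé's equation
$$
4p\,u''+2p'\,u'=\big(j(j+1)z-\lambda\big)u \tag{1}
$$
has a solution equal to $\prod_i|z-a_i|^{\epsilon_i/2}$ times a polynomial of degree $d$. For each $\nu=0,\dots,d$, exactly one of these solutions has $\nu$ zeros in $(a,b)$ and $d-\nu$ zeros in $(b,c)$.

Let $Z_e=(b,c)$ if $e<b$, and $Z_e=(a,b)$ if $e>b$. We define
$$
F(e)=\frac{\operatorname{sgn}(e-b)}{2\pi}\int_{Z_e}\sqrt{\frac{|z-e|}{|p(z)|}}\,dz,\qquad
\rho(e)=F'(e)=\frac1{4\pi}\int_{Z_e}\frac{dz}{\sqrt{|(z-e)p(z)|}},
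$$
$$
\omega(e)=F(e)-2e\rho(e),\qquad
\kappa(e)=-e\,\omega'(e)=\frac{e}{4\pi}\int_{Z_e}\frac{z\,dz}{(z-e)\sqrt{|(z-e)p(z)|}} .
$$
These functions are analytic on each side of $b$. Since $z-e$ has constant sign on $Z_e$, *the functions $\kappa$ and $\omega'$ never vanish*. The identity $\int_\alpha^\beta[(z-\alpha)(\beta-z)]^{-1/2}dz=\pi$ gives
$$
F(a)=-\tfrac12,\qquad F(c)=\tfrac12,\qquad F(b+)-F(b-)=\tfrac12 .
$$
Hence $2\rho$ is a probability density on $(a,c)$.

The *window* $(N,M)$ is the union of the multiplets $j=N,\dots,N+M-1$. Let $\lambda_1\le\lambda_2\le\cdots$ be its levels, and let $J_i,e_i$ be the values of $J,e$ belonging to $\lambda_i$. The local mean density of levels is $M\rho(e)/J$, so the unfolded spacings are
$$
s_i=\frac{M\rho(e_i)}{J_i}\,(\lambda_{i+1}-\lambda_i).
$$
Levels with $e_i\notin(a,b)\cup(b,c)$ form a vanishing fraction, and their $s_i$ may be defined arbitrarily. We denote by $W_{N,M}(s)$ the fraction of spacings with $s_i\le s$. For a limiting distribution function $W$ we write $P(0)=\lim_{s\to0}W(s)/s$.

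## 3 Semiclassical description

Throughout, $I$ is a compact interval contained in $(a,b)$ or in $(b,c)$, and implied constants may depend on $I$. Put
$$
\Phi(J,\lambda)=J\,F(\lambda/J^2).
$$
We need the torus quantization rule with a controlled error and with an offset that does not depend on $j$.

**Lemma 1.** *There is $\mu\in\{0,\frac12\}$, depending only on the class and on the side of $b$ containing $I$, such that for large $j$:*

*(a) every level with $e\in I$ satisfies $\Phi(J,\lambda)=n+O(1/J)$ with $n\in\mathbb Z+\mu$, and different levels of the multiplet have different $n$;*

*(b) every $n\in\mathbb Z+\mu$ with $n/J\in F(I)$ belongs in this way to a level, whose reduced energy is $F^{-1}(n/J)+O(J^{-2})$.*

*Proof.* Let $I\subset(a,b)$. On $(b,c)$ we use the variable $d\tau=dz/(2\sqrt{|p|})$. It ranges over a finite interval, and $z(\tau)$ is smooth up to the endpoints. Eq. (1) becomes
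$$
u_{\tau\tau}+J^2q\,u=0,\qquad q=z-e-\frac{z}{4J^2}.
$$
At the endpoint $a_i$ the boundary condition is Dirichlet if $\epsilon_i=1$ and Neumann if $\epsilon_i=0$. For $e$ near $I$ the function $q$ is bounded below by a positive constant, so there is no turning point.

Take the solution that satisfies the left boundary condition, and define $\theta$ by $\tan\theta=J\sqrt q\,u/u_\tau$. Then
$$
\theta_\tau=J\sqrt q+\frac{q_\tau}{4q}\sin2\theta .
$$
Since $\theta_\tau=J\sqrt q+O(1)$, one integration by parts shows that the last term has integral $O(1/J)$. The total increment of $\theta$ is therefore
$$
\Theta(\lambda)=\pi|\Phi(J,\lambda)|+O(1/J).
$$
The number $\lambda$ is an eigenvalue of this boundary value problem, with $\nu$ interior zeros, exactly when $\Theta=\pi\big(\nu+(\epsilon_2+\epsilon_3)/2\big)$. The parity of $\epsilon_2+\epsilon_3$ does not depend on $j$. This proves (a), with $\mu\equiv(\epsilon_2+\epsilon_3)/2 \pmod 1$.

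In the situation of (b), the intermediate value theorem gives a $\lambda$ with $\Theta(\lambda)=\pi|n|$ and $\lambda/J^2=F^{-1}(n/J)+O(J^{-2})$. Since $0<|F|<\frac12$ on $I$, its zero count satisfies $0\le\nu\le d$ for large $j$. A Sturm–Liouville problem has only one eigenvalue with a given zero count, so $\lambda$ is a level.

For $I\subset(b,c)$ the same argument is applied on $(a,b)$, with $\epsilon_1+\epsilon_2$ in place of $\epsilon_2+\epsilon_3$. ∎

Thus a multiplet has $J\int_I\rho+O(1)$ levels with $e\in I$, out of a total of $J/2+O(1)$. Neighborhoods of $a,b,c$ can therefore be chosen to contain an arbitrarily small fraction of the levels.

We now describe the window as seen from one of its levels. Let $\lambda$ belong to the multiplet $j=N+m_0$ and have $e\in I$. The *position* of a number $\lambda'$ is
$$
t=M\rho(e)(\lambda'-\lambda)/J .
$$
We call $(m,k)\in\mathbb Z^2$ *admissible* if $-m_0\le m<M-m_0$, and we set
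$$
t_{m,k}=M\Big(k-m\,\omega(e)-\frac{m^2\kappa(e)}{N}\Big). \tag{2}
$$

**Lemma 2.** *Let $M\ll N^{1/2}$ and fix $T>0$. The levels of the window with $|t|\le T$ carry distinct admissible labels $(m,k)$ such that*
$$
t=t_{m,k}+O(M^2/N),
$$
*and $\lambda$ itself has label $(0,0)$. Every admissible pair with $|t_{m,k}|\le T$ labels a level in this way. This remains true if, in Eq. (2), $e$ is changed by $O(1/N)$ and $N$ by $O(1)$.*

*Proof.* Direct differentiation gives
$$
\partial_J\Phi=\omega,\qquad \partial_J^2\Phi=2\kappa/J,\qquad \partial_\lambda\Phi=\rho/J,\qquad \partial_J^{\,i}\partial_\lambda^{\,l}\Phi=O(N^{1-i-2l}).
$$
For $|m|<M$ and bounded $t$ we have $\lambda'-\lambda=O(N/M)$. Taylor's formula yields
$$
\Phi(J+m,\lambda')-\Phi(J,\lambda)=m\omega+\frac{m^2\kappa}{N}+\frac tM+O\Big(\frac1N+\frac{M^3}{N^2}\Big).
$$
We apply Lemma 1 on a slightly larger interval. If $\lambda'$ is a level of the multiplet $j+m$, the left side equals $k+O(1/N)$ with $k$ an integer, because $\mu$ is the same for both multiplets. Different levels of that multiplet give different $k$. Multiplying by $M$, we obtain $t=t_{m,k}+O(M^2/N)$.

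Conversely, let $|t_{m,k}|\le T$. Lemma 1(b) supplies a level with this label. Since $\partial\Phi/\partial t=(1+o(1))/M$, its position is $t_{m,k}+O(M^2/N)$.

Finally, the stated changes of $e$ and $N$ alter $t_{m,k}$ by $O(M^2/N)$. ∎

From now on $m_0$ and $e$ are independent random variables: $m_0$ is uniform on $\{0,\dots,M-1\}$, and $e$ has density $2\rho$. We define
$$
Q_{N,M}(s)=\Pr\big(0<t_{m,k}<s\ \text{ for some admissible }(m,k)\big).
$$

**Lemma 3.** *Let $M\ll N^{1/2}$ and $s,\eta>0$. With $(m,k)$ ranging over the nonzero admissible pairs,*
$$
\Pr(\exists\,(m,k):\eta<t_{m,k}<s-\eta)-o(1)\le W_{N,M}(s)\le\Pr(\exists\,(m,k):-\eta<t_{m,k}<s+\eta)+o(1). \tag{3}
$$
*If also $M\to\infty$, then for every bounded interval $A$*
$$
\sum_{(m,k)}\Pr\big(t_{m,k}\in A\mid e\in I,\ m_0\big)\to|A| \tag{4}
$$
*uniformly in $m_0$, and*
$$
W_{N,M}(s)=Q_{N,M}(s)+o(1),\qquad W_{N,M}(s)\le s+o(1). \tag{5}
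$$

*Proof.* To the level with quantum number $n$ we attach the cell $\{e:\ n\le JF(e)<n+1\}$. It lies within $O(1/N)$ of the reduced energy of the level, and it has $\rho$-measure $1/J$. The window has $(1+o(1))MN/2$ levels. So counting levels with $e\in I$ is asymptotically the same as averaging over $m_0$ and over $e\in I$.

By Lemma 2, the left event in Eq. (3) forces the spacing of the attached level to be at most $s$. Such a spacing in turn forces the right event. Exhausting $(a,b)$ and $(b,c)$ by intervals $I$ gives Eq. (3).

Let now $M\to\infty$. Nonzero pairs with $m=0$ have $|t_{m,k}|\ge M$ and do not contribute to Eq. (4). For $m\ne0$ put $\phi=m\omega(e)+m^2\kappa(e)/N$. On $I$, $|\phi'|$ is comparable to $|m|$ and $\phi''=O(|m|)$. Hence the conditional density of $\phi$ has total variation $O(1/|m|)$, and the density of $\phi$ modulo one is $1+O(1/|m|)$. Therefore
$$
\sum_k\Pr\big(t_{m,k}\in A\mid e\in I\big)=\frac{|A|}{M}\Big(1+O\big(1/|m|\big)\Big). \tag{6}
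$$
Summing over $m$ gives Eq. (4).

By Eq. (4), the two probabilities in Eq. (3) differ by at most $4\eta+o(1)$, and $Q_{N,M}(s)$ lies between them. Also $Q_{N,M}(s)\le s+o(1)$. This proves Eq. (5). ∎

Together with Lemma 2, Eq. (4) says that the two-level correlation of the levels with $e\in I$ is Poissonian for all $1\ll M\ll N^{1/2}$. The transition found below is invisible to this statistic.

## 4 Analytical results: spectral fluctuations up to the threshold

Let $L$ be a random planar lattice of covolume one, distributed according to Haar measure. We use two standard results.

*Equidistribution of horocycles.*$^{14}$ Put
$$
L_M(\omega)=\big\{\big(m/M,\;M(k-m\omega)\big):\ m,k\in\mathbb Z\big\}.
$$
If $\omega$ is a random variable with a density, then $(\omega,L_M(\omega))$ converges in law as $M\to\infty$ to $(\omega,L)$, with $L$ independent of $\omega$.

*Siegel's formula,*$^{15}$ *in unfolded form.* Let $L_{v,\theta}$ be the lattice generated by $v$ and $\theta v+v^\perp/|v|^2$. For measurable $g\ge0$,
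$$
\mathbb E\sum_{v\in L\ \mathrm{primitive}}g(v,L)=\frac6{\pi^2}\int_{\mathbb R^2}\int_0^1g(v,L_{v,\theta})\,d\theta\,dv. \tag{7}
$$
In particular, the mean number of nonzero lattice points in a set equals its area.

Let $\xi$ be uniform on $(0,1)$ and independent of $L$. We introduce the parabolic strip
$$
R=\{(x,y):\ -\xi<x<1-\xi,\ \ 0<y-\Gamma x^2<s\},
$$
and the functions
$$
V_\Gamma(s)=\Pr(L\cap R\neq\emptyset),\qquad
W^{(\gamma)}(s)=2\int_a^cV_{\gamma\kappa(e)}(s)\,\rho(e)\,de .
$$

**Theorem 1.** *Let $N\to\infty$.*

*(i) If $M$ is fixed, $W_{N,M}$ converges weakly to the average over $e$ of the distribution of the $M$ gaps between the points $0,\omega(e),\dots,(M-1)\omega(e)$ modulo one, each gap being multiplied by $M$. For $M=1$ the limit is $\delta(s-1)$.*

*(ii) If $M\to\infty$ and $M^3/N\to\gamma\in[0,\infty)$, then $W_{N,M}(s)\to W^{(\gamma)}(s)$ for every $s>0$.*

*Proof.* (i) Here $t_{m,k}=M(k-m\omega)+o(1)$, and $\omega$ is irrational with probability one. The smallest positive value of $k-m\omega$ over admissible pairs is the gap that precedes $m_0\omega$ on the circle. Letting $\eta\to0$ in Eq. (3) gives convergence at every continuity point of the limit.

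(ii) Put $\xi_N=m_0/M$ and $\Gamma_N=M^3\kappa(e)/N$. If $(x,y)$ is the point of $L_M(\omega(e))$ with label $(m,k)$, then
$$
t_{m,k}=y-\Gamma_Nx^2,
$$
and admissibility means $-\xi_N\le x<1-\xi_N$.

On each side of $b$ the map $e\mapsto\omega(e)$ is a diffeomorphism, and $m_0$ is independent of $e$. By equidistribution,
$$
\big(\xi_N,\ \Gamma_N,\ L_M(\omega(e))\big)\longrightarrow\big(\xi,\ \gamma\kappa(e),\ L\big)
$$
in law, with $\xi,e,L$ independent.

The event defining $Q_{N,M}(s)$ lies between two events in the space of triples. The first, that the lattice meets $R$, is open. The second, that the lattice has a nonzero point in the closure of $R$, is closed. They have the same probability under the limit law, by Siegel's formula, since the boundary of $R$ has zero area. Hence $Q_{N,M}(s)\to W^{(\gamma)}(s)$, and Eq. (5) completes the proof. ∎

**Theorem 2.** *(i) The law $W^{(0)}$ does not depend on $a,b,c$ or on the class. Its density is $6/\pi^2$ for $0<s\le1$, and for $s>1$ it is*
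$$
\frac6{\pi^2}\left[\frac1s+2\Big(1-\frac1s\Big)^2\log\Big(1-\frac1s\Big)-\frac12\Big(1-\frac2s\Big)^2\log\Big|1-\frac2s\Big|\right]\sim\frac{4}{\pi^2s^3}\quad(s\to\infty).
$$

*(ii) For every $\gamma>0$, the law $W^{(\gamma)}$ has $P(0)=1$.*

*(iii) For every $\gamma\ge0$ there is $C>0$ such that $1-W^{(\gamma)}(s)\ge Cs^{-3}$ for $s\ge1$. In particular, none of these laws is exponential.*

*Proof.* (i) We have $W^{(0)}=V_0$. The proof of Theorem 1(ii), with $\kappa=0$ and $\omega$ uniform on $(0,1)$, identifies $V_0$ with the limiting $\omega$-averaged gap distribution of $\{m\omega\}_{0\le m<M}$ modulo one. The density of this distribution was computed by Greenman.$^{8}$ The form above is given in Ref. 9, Theorem 1.1 and the end of Section 4.

(ii) Siegel's formula gives $V_\Gamma(s)\le s$. By dominated convergence it is enough to show that $\liminf_{s\to0}V_\Gamma(s)/s\ge1$ for each $\Gamma\ne0$.

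We bound $V_\Gamma(s)$ from below by the probability that $L\cap R$ consists of exactly one point $w$. Write $w=rv$ with $v$ primitive and $r\ge1$, and parametrize $w=(x,\Gamma x^2+sy)$. Eq. (7) gives
$$
\frac{V_\Gamma(s)}s\ge\frac6{\pi^2}\sum_{r\ge1}\frac1{r^2}\int_0^1d\xi\int_{-\xi}^{1-\xi}dx\int_0^1dy\int_0^1d\theta\ \mathbf 1\big[L_{w/r,\theta}\cap R=\{w\}\big].
$$
Fix $x\neq0$. As $s\to0$, the lattice tends to $L_{w_0/r,\theta}$, where $w_0=(x,\Gamma x^2)$.

The line through $0$ and $w_0$ meets the parabola $\{(x',\Gamma x'^2)\}$ only at these two points. Every lattice point off that line moves along a straight line as $\theta$ varies, so it lies on the parabola for at most two values of $\theta$. For almost every $\theta$, therefore, the limit lattice meets the parabola only at $0$ and $w_0$.

Since $R$ shrinks to a bounded arc of the parabola and $0\notin R$, the indicator equals one for all small $s$. Fatou's lemma and $\sum r^{-2}=\pi^2/6$ give the claim.

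(iii) Put $\varepsilon=1/(2(s+2|\Gamma|+1))$. Suppose that $\xi<\varepsilon$ and that $L$ has a primitive vector $v=(x_0,\alpha x_0)$ with
$$
\varepsilon<x_0<2\varepsilon,\qquad -|\Gamma|-1<\alpha<-|\Gamma| .
$$
Then $L$ lies on the lines $y=\alpha x+n/x_0$, $n\in\mathbb Z$. For $n\ne0$ and $|x|<1$ we have $|y-\Gamma x^2|>s$. Negative multiples of $v$ have $x<-\xi$. Positive multiples with $x<1$ have $y<\Gamma x^2$. So $L$ misses $R$.

The region allowed for $v$ has area $3\varepsilon^2/2$. It contains at most one primitive vector, because any two of its points have determinant less than one in absolute value. By Eq. (7),
$$
1-V_\Gamma(s)\ge\frac{9\varepsilon^3}{\pi^2}.
$$
Integrating over $e\in I$, where $\kappa$ is bounded, gives (iii). ∎

## 5 Beyond the threshold: small spacings

For larger windows we also average over the position of the window. We put
$$
\overline W_{K,M}(s)=\frac1K\sum_{N=K}^{2K-1}W_{N,M}(s).
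$$

**Theorem 3.** *Let $K\to\infty$ and $K^{1/3}\ll M\ll K^{1/2}$. For $0<s<1$,*
$$
s-\frac{s^2}2-o(1)\le\overline W_{K,M}(s)\le s+o(1).
$$

The two bounds are the first two Taylor polynomials of the Poisson law $1-\exp(-s)$.

*Proof.* The upper bound is Eq. (5). For the lower bound put $\gamma_K=M^3/K$, which tends to infinity.

*Step 1: two continuous parameters.* By Lemmas 2 and 3 we may replace $W_{N,M}$ by $Q_{N,M}$, and take $N$ to be a real variable, uniform on $[K,2K]$. With $\beta=K\kappa(e)/N$,
$$
t_{m,k}=M\big(k-m\omega-\beta m^2/K\big).
$$
Since $\omega'\kappa\neq0$, the pair $(\omega,\beta)$ has a probability density, and this density does not depend on $K$. We approximate it in $L^1$ by a smooth probability density $f$ with compact support in $\{\beta\ne0\}$. Probabilities change by at most the $L^1$ distance. It therefore suffices to prove the bound for such an $f$, uniformly in $m_0$.

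Fix a small $\delta>0$ and a large $G$. Let $A_{m,k}$ be the event $0<t_{m,k}<s$. We keep only the admissible pairs with
$$
|m|\ge\delta M,\qquad \gcd(m,k)\le G,
$$
and we apply the Bonferroni inequality
$$
\Pr\Big(\bigcup A_{m,k}\Big)\ge\sum\Pr(A_{m,k})-\frac12\sum_{(m,k)\ne(m',k')}\Pr(A_{m,k}\cap A_{m',k'}). \tag{8}
$$
Implied constants below may depend on $f$, $s$ and $\delta$.

*Step 2: the first sum.* Without the condition on the gcd, the argument leading to Eq. (6) shows that the first sum is at least $(1-2\delta)s-o(1)$.

Each event has probability $O(1/(M|m|))$, and is empty on the support of $f$ unless $k=O(|m|)$. So the pairs with $\gcd(m,k)=r$ contribute $O(r^{-2})$ in total. The first sum in Eq. (8) is therefore at least
$$
(1-2\delta)s-O(1/G)-o(1).
$$

*Step 3: a uniform bound for pairs.* Events with the same $m$ are disjoint, so let $m\neq m'$. We write
$$
n=mk'-m'k,\qquad \Delta=mm'(m'-m),\qquad \ell=|\Delta|/K .
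$$
The integers $0,m,m'$ lie in an interval of length less than $M$. Hence, if both events occur,
$$
\Big|n-\frac{\beta\Delta}K\Big|=\frac{|m\,t_{m',k'}-m'\,t_{m,k}|}{M}<s<1. \tag{9}
$$

If $n=0$, the two pairs are multiples of one primitive vector. Then $|m-m'|\ge\delta M/G$, and so $\ell\ge\delta^3\gamma_K/G\to\infty$. This contradicts Eq. (9), since $\beta$ is bounded away from zero. Thus $n\ne0$ for large $K$, and Eq. (9) gives $|n|=O(\ell)$.

Let $g=\gcd(m,m')$. Since $n$ is a nonzero multiple of $g$, it takes $O(\ell/g)$ values. Each value determines $k$ modulo $m/g$, which leaves $O(g)$ pairs $(k,k')$. The affine map $(\omega,\beta)\mapsto(t_{m,k},t_{m',k'})$ has Jacobian of absolute value $M^2\ell$, so each intersection has probability $O(1/(M^2\ell))$. Consequently
$$
S_{m,m'}:=\sum_{k,k'}\Pr(A_{m,k}\cap A_{m',k'})=O(M^{-2}) \tag{10}
$$
for all $m\ne m'$. We may therefore discard any set of $o(M^2)$ pairs $(m,m')$.

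*Step 4: typical pairs.* We discard the pairs with $|m-m'|<M\gamma_K^{-1/2}$. For the others, $\ell\ge\delta^2\gamma_K^{1/2}\to\infty$. On $A_{m,k}\cap A_{m',k'}$ we then have, using Eq. (9) and $M/K\to0$,
$$
(\omega,\beta)=\big(k/m,\ Kn/\Delta\big)+o(1).
$$
As $(k,k')$ ranges over $\mathbb Z^2$, the points $(k/m,Kn/\Delta)$ form a lattice $\Lambda$ of covolume $1/\ell$. The identity
$$
hk+h'k'=\frac km\,(hm+h'm')+\frac{h'n}{m}
$$
shows that the dual lattice is
$$
\Lambda^*=\big\{\big(hm+h'm',\ h'm'(m'-m)/K\big):\ h,h'\in\mathbb Z\big\}.
$$

Given $\varepsilon>0$, choose a smooth compactly supported $f^+\ge0$ with integral at most $1+\varepsilon$, such that $f^+(w)\ge f(w')$ whenever $|w-w'|$ is small enough. By Poisson summation, for large $K$,
$$
S_{m,m'}\le\frac{s^2}{M^2\ell}\sum_{w\in\Lambda}f^+(w)=\frac{s^2}{M^2}\sum_{w^*\in\Lambda^*}\widehat{f^+}(w^*).
$$
Since $\widehat{f^+}$ decays rapidly, there is an $r_0$ such that the last sum is at most $1+2\varepsilon$ whenever $\Lambda^*$ has no nonzero vector of length at most $r_0$.

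It remains to show that only $o(M^2)$ pairs $(m,m')$ have such a short vector. For large $K$ a short vector has $h'\ne0$, because $|m|\ge\delta M$. Its second coordinate bounds $h'$, and its first coordinate then gives $h=O(|h'|)$. Thus
$$
\max(|h|,|h'|)\le B,\qquad B=O\big(M\gamma_K^{-1/2}\big).
$$
Put $r=hm+h'm'$, so that $|r|\le r_0$. There are two cases.

- If $r=0$, then $m/g$ divides $h'$, so $g\ge\delta M/B$. The number of pairs $(m,m')$ with such a gcd is $O(MB)$.
- If $r\neq0$, then $\gcd(h,h')\le r_0$. For given $h,h',r$, the equation $hm+h'm'=r$ has $O\big(M/\max(|h|,|h'|)\big)$ solutions in the allowed range. Summing over $h,h',r$ again gives $O(MB)$.

Since $MB=o(M^2)$, these pairs can be discarded by Eq. (10). The second sum in Eq. (8) is therefore at most $(1+2\varepsilon)s^2+o(1)$. We conclude by letting $\varepsilon\to0$, then $G\to\infty$, and then $\delta\to0$. ∎

**Corollary.** *Let $1\ll M\ll K^{1/2}$. For every triaxial rotator and every symmetry class, $\overline W_{K,M}$ converges to the oscillator law $W^{(0)}$ if and only if $M\ll K^{1/3}$.*

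*Proof.* Pass to a subsequence along which $M^3/K\to\gamma\in[0,\infty]$. If $\gamma$ is finite, Theorem 1 and dominated convergence give
$$
\overline W_{K,M}(s)\to\int_1^2W^{(\gamma/u)}(s)\,du .
$$
For $\gamma=0$ this is $W^{(0)}$. For $\gamma>0$ it has $P(0)=1\neq6/\pi^2$, by Theorem 2(ii) and the bound $W^{(\gamma)}(s)\le s$. If $\gamma=\infty$, Theorem 3 excludes convergence to $W^{(0)}$, because $s-s^2/2>6s/\pi^2$ for small $s$. ∎

## Conclusions

In this paper we have shown that the anomalous statistics of the triaxial rotator are not confined to a single angular momentum. When $M\ll N^{1/3}$, the quantization phases of consecutive multiplets form an arithmetic progression at the scale of the mean spacing. Merging them then gives a two-dimensional oscillator law rather than the Poisson law. At $M\sim N^{1/3}$ the curvature of the action becomes visible, and $P(0)$ jumps from $6/\pi^2$ to the Poisson value $1$, although the tail remains heavy.

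Beyond the threshold our result is partial. Theorem 3 requires an average over the position of the window, and it controls only small spacings. We have not proved the full exponential law for $M\gg N^{1/3}$, and our method does not reach windows with $M$ of order $N^{1/2}$ or larger.
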